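\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Sphalerogenesis from a thermal $\theta$ angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the source term of \textit{sphalerogenesis}, in which the baryon asymmetry of the universe (BAU) is attributed to the operator $\Lambda^{-2}\epsilon^{abc}\widetilde W^aW^bW^c$.
The source used so far, which gives the BAU for $\Lambda\simeq38\,{\rm TeV}$, cancels exactly for every sphaleron size.
The actual source is of first order in the expansion rate.
We show that the hard thermal loop of the operator is a local $\theta$ term with $\theta=16\pi^2T^2/(3\Lambda^2)$, so that cooling alone biases the sphalerons.
For $\Lambda=38\,{\rm TeV}$ we estimate $n_B/s\sim10^{-21}$.
The same operator does explain the BAU if neutrinos have Majorana masses and the reheating temperature $T_R$ is of order $10^{14}\,{\rm GeV}$.
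We obtain the asymmetry in closed form and find $\Lambda\simeq(14\text{--}17)\,T_R$ in the leading-logarithm approximation.
No phase transition, rolling scalar field or leptonic CP phase is needed.
\end{abstract}

\maketitle

\section{Introduction}

The universe contains more baryons than antibaryons, and the measured excess is~\cite{Planck}
\begin{align}
\label{eq:BAU}
\frac{n_B}{s}\simeq8.6\times10^{-11}\,.
\end{align}
A dynamical explanation of this baryon asymmetry of the universe (BAU) has to meet Sakharov's conditions~\cite{Sakharov}.
The Standard Model (SM) violates baryon number through electroweak (EW) sphaleron transitions~\cite{Manton,KRS}.
However, its EW transition is a crossover~\cite{DOnofrio}, and its CP violation is too weak~\cite{Gavela}.

It was proposed in Refs.~\cite{KSZ,HKY} that the freeze-out of the sphaleron process can take the place of a first-order transition, because sphaleron-like configurations of different sizes decouple at different temperatures.
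Tanaka~\cite{Tanaka} combined this idea with the reduced model of Refs.~\cite{Nauta,NA} and named it sphalerogenesis.
He found that a CP-odd three-$W$ operator reproduces Eq.~\eqref{eq:BAU} for $\Lambda\simeq38\,{\rm TeV}$.
Ogawa and Tanaka later obtained the range $33$--$67\,{\rm TeV}$ and gave ultraviolet completions~\cite{OT1}.
They also extended the scenario to dimension-eight operators~\cite{OT2}.
These works assume that the source of baryon number is a thermal transition rate multiplied by a CP asymmetry.
The source has not been derived from the field theory.

In this paper we derive it, with three results.
First, the source of Refs.~\cite{Tanaka,OT1,OT2} cancels for each configuration separately, and sphalerogenesis at the crossover falls short of Eq.~\eqref{eq:BAU} by about eleven orders of magnitude.
Second, the three-$W$ operator induces a $\theta$ angle proportional to $T^2$, Eq.~\eqref{eq:theta}.
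This fixes the source without a sphaleron ansatz or an adjustable decoupling parameter.
Third, this source produces the observed BAU shortly after reheating once the dimension-five neutrino mass operator is included, Eq.~\eqref{eq:main}.
The BAU can thus be explained by the operator of Ref.~\cite{Tanaka} within the SM effective field theory (SMEFT), although at a scale beyond the reach of electric dipole moment (EDM) experiments.

We rely on several earlier ideas.
The vanishing of the total Chern--Simons drift in equilibrium was noted in Ref.~\cite{NA}.
That a time-dependent phase acts as a chemical potential is the basis of spontaneous baryogenesis~\cite{CK,DHSS}, and its suppression by $H/T$ at a homogeneous EW transition was studied in Ref.~\cite{JP}.
The closest high-scale scenarios drive $\theta$ with a Higgs condensate~\cite{KPY} or an axion~\cite{KSY,DEMY,KMSW}, and Ref.~\cite{Grav} obtains a bias from the spacetime curvature.
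The conversion of $B+L$ into $B-L$ by lepton number violation is due to Fukugita and Yanagida~\cite{FY} (see also Ref.~\cite{Washin}).
At zero temperature, the three-gluon operator is known to mix with the topological density through a power divergence~\cite{RMS}.
To our knowledge, the thermal coefficient and the resulting baryon asymmetry are new.

\section{CP asymmetry in the equilibrium sphaleron process}
\label{sec:eq}

As in Ref.~\cite{Tanaka}, we add to the SM action
\begin{align}
\label{eq:Scp}
S_{\rm CP}=-\int d^4x\,\frac{g}{3\Lambda^2}\,\epsilon^{abc}\,\widetilde W^a_{\mu\nu}W^{b\,\nu\rho}W^{c}_{\rho}{}^{\mu}\,,
\end{align}
where $W^a_{\mu\nu}=\partial_\mu W^a_\nu-\partial_\nu W^a_\mu+g\epsilon^{abc}W^b_\mu W^c_\nu$, $\widetilde W^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}W_{\rho\sigma}$, and the metric is $(+,-,-,-)$.
Along the non-contractible loop with coordinate $Q$, the action reduces to $L=\frac12M\dot Q^2+G\dot Q^3-V$ with $G\propto\Lambda^{-2}$~\cite{Tanaka}.
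To first order in $G$,
\begin{align}
\label{eq:H}
\mathcal H=\frac{\pi_Q^2}{2M}-\frac{G\pi_Q^3}{M^3}+V\,,\qquad
\dot Q=\frac{\partial\mathcal H}{\partial\pi_Q}=\frac{\pi_Q}{M}-\frac{3G\pi_Q^2}{M^3}\,.
\end{align}

Let $N_\pm$ be the thermal density of systems that sit on the barrier $Q=\pm\overline Q$ and move in the $\pm$ direction, and let $J_\pm$ be their flux.
With $Z_0$ the partition function,
\begin{align}
N_\pm&=\frac1{Z_0}\int d\pi_Q\,\Theta(\pm\pi_Q)\,e^{-\mathcal H/T}
=\frac{e^{-V/T}}{Z_0}\sqrt{\frac{\pi MT}{2}}\,(1\pm\varepsilon)\,,\qquad
\varepsilon=\sqrt{\frac{8T}{\pi}}\,\frac{G}{M^{3/2}}\,,\\
\label{eq:flux}
J_\pm&=\frac1{Z_0}\int d\pi_Q\,\Theta(\pm\pi_Q)\left|\frac{\partial\mathcal H}{\partial\pi_Q}\right|e^{-\mathcal H/T}
=\frac1{Z_0}\int_V^\infty d\mathcal H\,e^{-\mathcal H/T}=\frac{T}{Z_0}\,e^{-V/T}\,.
\end{align}
The mean speeds $J_\pm/N_\pm$ have an asymmetry of magnitude $\varepsilon$, which is the quantity called $A_{\rm CP}$ in Ref.~\cite{Tanaka}.
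The crossing rates are the fluxes, and these are equal: the faster direction is less populated by exactly the compensating amount.

Reference~\cite{OT1} does consider the flux, but its Eq.~(23) uses $\pi_Q$ in place of $M\dot Q$.
Restoring the last term of Eq.~\eqref{eq:H}, the $O(G)$ part of that flux is proportional to
\begin{align}
\int_0^\infty d\pi_Q\left(\frac{\pi_Q^4}{MT}-3\pi_Q^2\right)e^{-\pi_Q^2/(2MT)}=0\,.
\end{align}

The cancellation does not depend on the reduced model, and it survives any selection of sizes.
Let $\mathcal H$ be an arbitrary classical Hamiltonian for the fields, with higher-dimensional operators treated perturbatively.
Let $f$ and $w$ be gauge-invariant functions of the field configuration.
Integration by parts in phase space gives
\begin{align}
\label{eq:nogo}
\langle w\dot f\rangle=\frac1Z\int w\,\{f,\mathcal H\}\,e^{-\mathcal H/T}
=-\frac TZ\int w\,\{f,e^{-\mathcal H/T}\}=T\,\langle\{f,w\}\rangle=0\,.
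\end{align}
The last step holds because neither function contains momenta.
The Gauss constraint does not affect the argument, since it commutes with $f$.
Now let $f$ jump by one across the barrier, and let $w$ select the part of the barrier with any chosen sizes and shapes.
Equation~\eqref{eq:nogo} then states that the net flux through this part vanishes.
Dividing the thermal rate into active and decoupled sizes therefore produces no source, for Eq.~\eqref{eq:Scp} or for the operators of Ref.~\cite{OT2}.

One might suppose instead that configurations of size $a$ cease to be produced when their rate per volume falls to $\Gamma_{\rm sph}(a,T)=cHT^3$, and only decay afterwards~\cite{Tanaka,OT1}.
Here $H$ is the Hubble rate and $c\sim1$.
In that case only the configurations present at that moment can decay.
Their density is $\Gamma_{\rm sph}(a,T)\,\tau$, where the lifetime $\tau$ is microscopic, of order $1/m_W$ without damping and $1/(g^4T)$ with it.
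For the range $a<5$ used in Ref.~\cite{Tanaka}, even three baryons from every decay would give only $n_B/s\lesssim15\,cH\tau\,T^3/s\simeq7\times10^{-17}\,c\,T\tau$.

\section{CP asymmetry in the cooling plasma}
\label{sec:theta}

Since there is no source in equilibrium, we look for one at first order in $H$.
In the symmetric phase, topological transitions involve gauge fields with momenta $k\sim g^2T$, so the modes with momenta of order $T$ can be integrated out.
In Appendix~\ref{app:HTL} we show that, for the gauge group $SU(N)$,
\begin{align}
\label{eq:HTL}
\left\langle f^{abc}\widetilde F^a_{\mu\nu}F^{b\,\nu\rho}F^c_\rho{}^\mu\right\rangle_{\text{1-loop}}
=\frac{gNT^2}{4}\,F^a_{\mu\nu}\widetilde F^{a\,\mu\nu}\,,
\end{align}
up to terms of relative order $k/T$.
Unlike the hard thermal loop of the gauge boson self-energy~\cite{BP}, this one is local.
It holds for any ratio of frequency to momentum and for any number of external fields.
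For $N=2$, Eq.~\eqref{eq:Scp} therefore induces
\begin{align}
\label{eq:theta}
\mathcal L_{\rm eff}=-\theta(T)\,\frac{g^2}{32\pi^2}W^a_{\mu\nu}\widetilde W^{a\,\mu\nu}\,,\qquad
\theta(T)=\frac{16\pi^2}{3}\frac{T^2}{\Lambda^2}\,.
\end{align}

This equilibrium calculation applies directly to the radiation era.
Far above the EW scale, the SM is conformal up to the running of its couplings.
In conformal coordinates with scale factor $R$, the plasma sits in flat space at the constant temperature $RT$, and the expansion only replaces $\Lambda$ by $R\Lambda$.
Equation~\eqref{eq:HTL} holds at each spacetime point, so it may be multiplied by this time-dependent coefficient.
The result is Eq.~\eqref{eq:theta} with $T=T(t)$.

After an integration by parts, Eq.~\eqref{eq:theta} is a chemical potential for the Chern--Simons number,
\begin{align}
\label{eq:muCS}
\mu_{\rm CS}=-\dot\theta=2H\theta(T)\,.
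\end{align}
Its sign is reversed with that of the Wilson coefficient, and we take the sign that favors baryons.
Linear response then gives the net number of transitions per unit volume and time~\cite{DEMY},
\begin{align}
\label{eq:drift}
\dot n_{\rm CS}=\frac{\Gamma_w}{2T}\Big[\mu_{\rm CS}-\sum_i(3\mu_{q_i}+\mu_{\ell_i})\Big]\,.
\end{align}
Here $\Gamma_w=\gamma_wT^4$ is the Chern--Simons diffusion rate of the SM, and $\mu_{q_i}$ and $\mu_{\ell_i}$ are the chemical potentials of the fermion doublets.

The operator also acts at tree level on the modes that were not integrated out.
For $k\sim g^2T$, where $F\sim g^3T^2$, this is smaller than Eq.~\eqref{eq:HTL} by $F/(gT^2)\sim g^2$.
For $k\sim gT$, it gives a correction of relative order $1/\ln(1/g)$, which we evaluate in Appendix~\ref{app:soft}.
Equation~\eqref{eq:muCS} is thus the weak-coupling result at leading logarithmic order.

\section{Boltzmann equations for the baryon and lepton numbers}

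We first assume that $B-L$ is conserved.
With the washout coefficient of Ref.~\cite{Tanaka}, Eq.~\eqref{eq:drift} gives
\begin{align}
\label{eq:EW}
\frac{d}{dt}\frac{n_B}{s}=-\frac{39\,\Gamma_w}{4T^3}\left(\frac{n_B}{s}-\frac{2T^2}{13s}\,\mu_{\rm CS}\right).
\end{align}
The final $n_B/s$ is an average of the last term with a positive weight of total size at most one.
Contributions from above $T_{\rm EW}\simeq160\,{\rm GeV}$ are erased, because the washout rate there exceeds $10^{10}H$.
Writing $H=T^2/M_*$, with $M_*=7.1\times10^{17}\,{\rm GeV}$ for $g_*=106.75$, we find
\begin{align}
\label{eq:EWbound}
\frac{|n_B|}{s}\lesssim7\times10^{-19}\,\max_{T\leq T_{\rm EW}}\frac{|\mu_{\rm CS}|}{H}\,.
\end{align}

The bias $\mu_{\rm CS}/T$ grows as $T^3$, so far more baryons are produced at early times.
To preserve them, we include the operator that gives neutrinos the Majorana masses $m_i$,
\begin{align}
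\label{eq:L5}
\mathcal L_5=\sum_i\frac{m_i}{2v_0^2}\,(\ell_i\cdot\Phi)^2+{\rm h.c.}\,,\qquad v_0=174\,{\rm GeV}\,.
\end{align}
The asymmetry then develops in three steps.
Just after reheating, the sphalerons are too slow to equilibrate, and the decrease of $\theta$ builds up equal amounts of $B$ and $L$.
Down to about $10^{13}\,{\rm GeV}$, Eq.~\eqref{eq:L5} removes part of $L$ and so creates $B-L$.
The sphalerons equilibrate only near $10^{12}\,{\rm GeV}$, when $B-L$ is nearly conserved.

We take the gauge and top Yukawa interactions to be in equilibrium and neglect the other Yukawa couplings.
The strong sphalerons are kept at their finite rate $\Gamma_s=\gamma_sT^4$, and $\gamma_w$, $\gamma_s$ and $m_i$ are treated as constants.
We define
\begin{align}
b=\frac{6n_B}{T^3}\,,\qquad r=\frac{12\mu_R}{T}\,,\qquad
\Delta_i=\frac{6}{T^3}\left(\frac{n_B}{3}-n_{L_i}\right),\qquad \Delta=\sum_i\Delta_i\,,
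\end{align}
where $\mu_R$ is the common chemical potential of the five light right-handed quarks.
As derived in Appendix~\ref{app:Boltz}, these obey
\begin{align}
\label{eq:br}
-T^2\frac{d}{dT}\begin{pmatrix}b\\ r\end{pmatrix}
&=-\mathsf A\begin{pmatrix}b\\ r\end{pmatrix}
+\begin{pmatrix}3T_w\\ \frac6{23}T_s\end{pmatrix}\Delta
+\begin{pmatrix}9\gamma_wT^2\,d\theta/dT\\ 0\end{pmatrix},\qquad
\mathsf A=\begin{pmatrix}17T_w&-\frac{23}{4}T_w\\ -T_s&T_s\end{pmatrix},\\
\label{eq:Delta}
-\frac{d\Delta_i}{dT}&=k_i\left(\frac{2b+r}{18}-\frac{\Delta_i}{2}-\frac{\Delta}{6}\right),
\end{align}
with
\begin{align}
T_w=\gamma_wM_*\,,\qquad T_s=\frac{92}{9}\gamma_sM_*\,,\qquad k_i=\frac{18\,m_i^2M_*}{\pi^5v_0^4}\,.
\end{align}

We start at $T=T_R$ with no asymmetry and write the final value as $\Delta=9\gamma_w\theta(T_R)\,\kappa$.
Using $n_B=\frac{28}{79}n_{B-L}$ at late times~\cite{HT} and $s=2\pi^2g_*T^3/45$, we obtain
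\begin{align}
\label{eq:main}
\frac{n_B}{s}=\frac{28}{79}\,\frac{180\,\gamma_w}{g_*}\,\kappa\,\frac{T_R^2}{\Lambda^2}\,.
\end{align}
There is no factor of $H/T$, because the bias $\mu_{\rm CS}\propto H$ acts without washout for a time of order $1/H$.

Appendix~\ref{app:Boltz} gives the efficiency $\kappa$ for any $T_R$ and any neutrino masses, and shows that it is positive.
For $n$ neutrinos of equal mass ($k_i=k$), with the others massless, its limit at large $T_R$ is
\begin{align}
\label{eq:kappa}
\kappa_\infty=\frac{n}{3+n}\sum_\pm c_\pm\,\mathcal F\!\left(\frac{T_\pm}{T_\nu}\right),\qquad
\mathcal F(z)=2\sqrt z\,K_1(2\sqrt z)\,,\qquad T_\nu=\frac{6}{(3+n)k}\,.
\end{align}
Here $K_1$ is the modified Bessel function, $T_+>T_-$ are the eigenvalues of $\mathsf A$, and
\begin{align}
\label{eq:cpm}
c_+=\frac{34T_w-T_s-2T_-}{3(T_+-T_-)}\,,\qquad c_-=\frac23-c_+\,.
\end{align}
Equation~\eqref{eq:kappa} omits the term proportional to $\Delta$ in Eq.~\eqref{eq:br}.
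That term can only increase the asymmetry, and we bound it in Appendix~\ref{app:Boltz}.

\section{Numerical results}

All numbers in this section follow from substitution into the formulas above.

At the crossover, Eq.~\eqref{eq:EWbound} shows that the BAU requires $|\mu_{\rm CS}|\gtrsim10^8H$.
For $\Lambda=38\,{\rm TeV}$, Eq.~\eqref{eq:muCS} gives $\mu_{\rm CS}\simeq2\times10^{-3}H$ at $T_{\rm EW}$, and hence
\begin{align}
\label{eq:fail}
\frac{|n_B|}{s}\sim10^{-21}\left(\frac{38\,{\rm TeV}}{\Lambda}\right)^2 .
\end{align}
This is an order-of-magnitude estimate, since Eq.~\eqref{eq:theta} was derived in the symmetric phase and the Higgs expectation value at freeze-out is comparable to $T$.
To reach Eq.~\eqref{eq:BAU}, the broken phase would have to enhance the coefficient by a factor of nearly $10^{11}$.

For the high-temperature scenario, we evaluate the couplings near $10^{13}\,{\rm GeV}$, where $\alpha_w^{-1}\simeq42.5$ and $\alpha_s^{-1}\simeq37$.
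The weak-coupling rates of Ref.~\cite{MT} then give $\gamma_w\simeq24\alpha_w^5\simeq1.7\times10^{-7}$ and $\gamma_s\simeq270\alpha_s^5\simeq3.9\times10^{-6}$.
It follows that $T_w=1.21\times10^{11}\,{\rm GeV}$, $T_s=2.84\times10^{13}\,{\rm GeV}$, and
\begin{align}
T_-=1.33\times10^{12}\,{\rm GeV}\,,\qquad T_+=2.91\times10^{13}\,{\rm GeV}\,,\qquad c_-=0.99\,,\qquad c_+=-0.32\,.
\end{align}
We use $m=0.065\,{\rm eV}$, which is the atmospheric mass scale multiplied by a running factor of about $1.3$~\cite{AKLR}.
The cases $n=1$ and $n=2$ approximate the normal and inverted hierarchies.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$ & $T_\nu$ [GeV] & $\mathcal F(T_-/T_\nu)$ & $\mathcal F(T_+/T_\nu)$ & $\kappa_\infty$ & $\Lambda/T_R$\\
\hline
1 & $7.8\times10^{12}$ & 0.68 & 0.056 & 0.16 & 14\\
2 & $6.2\times10^{12}$ & 0.63 & 0.037 & 0.25 & 17
\end{tabular}
\end{ruledtabular}
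\caption{The efficiency in Eq.~\eqref{eq:kappa} and the cutoff scale that reproduces Eq.~\eqref{eq:BAU}.}
\label{tab}
\end{table}

The results are collected in Table~\ref{tab}.
Equation~\eqref{eq:main} becomes $n_B/s\simeq1.0\times10^{-7}\,\kappa\,T_R^2/\Lambda^2$, or
\begin{align}
\label{eq:result}
\frac{n_B}{s}\simeq8\times10^{-11}\left(\frac{\kappa}{0.16}\right)\left(\frac{T_R}{10^{14}\,{\rm GeV}}\right)^2\left(\frac{1.4\times10^{15}\,{\rm GeV}}{\Lambda}\right)^2 .
\end{align}
At this benchmark $T_R^2/\Lambda^2\simeq5\times10^{-3}$ and $\mu_{\rm CS}/T<10^{-4}$, so the expansion in $\Lambda^{-2}$ and linear response both apply.
Moreover, $H\simeq1.4\times10^{-4}\,T$ is below the equilibration rate, which is of order $\alpha_w^2T$ or larger.
By Eq.~\eqref{eq:finite}, the finite value of $T_R$ lowers the required $\Lambda$ by at most about $15\%$.

\section{Discussions}

We have started the evolution abruptly at $T_R$.
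Since $\theta$ must rise before it falls, one may ask whether the heating stage cancels the asymmetry.
It does not.
Suppose that the plasma is in local equilibrium during reheating and that washout is still negligible.
In terms of the comoving entropy $S=sR^3$, Eq.~\eqref{eq:drift} gives
\begin{align}
n_BR^3=-\frac{3\gamma_w}{2}\frac{T^3}{s}\int S\,d\theta=\frac{3\gamma_w}{2}\frac{T^3}{s}\int\theta\,dS\,.
\end{align}
The boundary terms vanish because $S=0$ initially and $\theta\to0$ finally.
As $dS\geq0$, the integrand on the right has a fixed sign.
In the regime of Eq.~\eqref{eq:kappa}, a general reheating history is therefore described by setting $T_R^2=\int T^2dS/\int dS$.

The main theoretical uncertainty is the weak-coupling expansion.
The correction in Appendix~\ref{app:soft} has the same sign as Eq.~\eqref{eq:theta} and is about $30\%$; it is not included in Table~\ref{tab}.
We have not computed the corrections of order $m_D/(\pi T)\simeq0.2$, where $m_D$ is the Debye mass.
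We have also used Boltzmann statistics in the $\Delta L=2$ rate.
The table neglects the solar mass splitting and the bottom and tau Yukawa couplings, which become active near $10^{12}\,{\rm GeV}$.
We expect these effects to change $n_B/s$ by up to a factor of about two, and $\Lambda/T_R$ by the square root of that factor.

The mechanism is not limited to Eq.~\eqref{eq:Scp}.
Since $\langle|\Phi|^2\rangle=T^2/6$, the operator $-(g^2/\Lambda_\Phi^2)|\Phi|^2W^a_{\mu\nu}\widetilde W^{a\mu\nu}$ enters our leading-order results through $\Lambda^{-2}\to\Lambda^{-2}+\Lambda_\Phi^{-2}$.
This operator was discarded in Refs.~\cite{Tanaka,OT1} as a total time derivative in the reduced model, which it no longer is when the temperature changes.

The scenario has two limitations.
First, it cannot be tested by EDM measurements.
Even if some other $B-L$ violation froze out at a lower temperature $T_D<\Lambda$, the equilibrium value in Eq.~\eqref{eq:EW} would be only about $0.3\,T_D^3/(\Lambda^2M_*)$, up to spectator factors.
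We therefore estimate that $\Lambda\gtrsim10^8\,{\rm GeV}$ is needed in a radiation-dominated universe.
The requirements of our scenario are instead Majorana neutrinos and a high reheating temperature.
Second, Eq.~\eqref{eq:main} is a statement within the SMEFT, and it assumes that the particles generating Eqs.~\eqref{eq:Scp} and \eqref{eq:L5} are heavier than $T_R$.
This fails for the two-loop completions of Ref.~\cite{OT1}, whose masses are of order $\Lambda/(4\pi)^2$~\cite{OT2}.
Theories with strong multipolar gauge interactions~\cite{LPRR} have a suitable power counting, but we have not constructed a completion.

\section{Conclusions}

We have derived the source of baryon number induced by the operator in Eq.~\eqref{eq:Scp}.
It vanishes in equilibrium for every sphaleron size, which removes the solution at $\Lambda\simeq38\,{\rm TeV}$.
In an expanding universe, it is governed by the thermal angle $\theta=16\pi^2T^2/(3\Lambda^2)$.
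Together with Majorana neutrino masses, this angle accounts for the observed BAU for $\Lambda\simeq(14\text{--}17)\,T_R$ and $T_R\sim10^{14}\,{\rm GeV}$.

\appendix

\section{Derivation of the thermal $\theta$ term}
\label{app:HTL}

We work in Euclidean space and regard $F^a_{\mu\nu}$ as a $4\times4$ matrix, with self-dual and anti-self-dual parts $F^a_\pm$.
Matrices of opposite duality commute, and their mixed cubic traces vanish.
Hence
\begin{align}
\mathcal O\equiv f^{abc}\,{\rm tr}(\widetilde F^aF^bF^c)=\mathcal O_+-\mathcal O_-\,,\qquad
\mathcal O_\pm=f^{abc}\,{\rm tr}(F_\pm^aF_\pm^bF_\pm^c)\,.
\end{align}
We write $F^a_+=\eta^i\mathcal G^a_i$, where the 't~Hooft matrices~\cite{tHooft} satisfy $\eta^i\eta^j=-\delta^{ij}-\epsilon^{ijk}\eta^k$.
This algebra implies
\begin{align}
\label{eq:alg}
F^a_{+\mu\nu}F^a_{+\mu\nu}=4\mathcal G^a_i\mathcal G^a_i\,,\qquad
\mathcal O_+=4f^{abc}\epsilon^{ijk}\mathcal G^a_i\mathcal G^b_j\mathcal G^c_k\,,\qquad
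\epsilon^{ijk}\eta^j\eta^l\eta^k=-2\delta^{il}\,.
\end{align}
Up to a topological term, the Yang--Mills action is $2\int\mathcal G^a_i\mathcal G^a_i$.

We shift $A\to A+a$ and define $\chi_0=D_\mu a_\mu$ and $\chi_i=\eta^i_{\mu\nu}D_\mu a_\nu$.
Then $\mathcal G^a_i\to\mathcal G^a_i+\frac12\chi^a_i+\frac g4f^{abc}\eta^i_{\mu\nu}a^b_\mu a^c_\nu$.
In the background Feynman gauge, the terms quadratic in $a$ are
\begin{align}
\label{eq:S2}
S^{(2)}&=\int d^4x\left[\tfrac12(\chi_0^2+\chi_i^2)+gf^{abc}\mathcal G^a_i\,\eta^i_{\mu\nu}a^b_\mu a^c_\nu\right],\\
\label{eq:O2}
\mathcal O_+^{(2)}&=3f^{abc}\epsilon^{ijk}\,\mathcal G^a_i\left[\chi^b_j\chi^c_k+g\,\mathcal G^b_jf^{cde}\eta^k_{\mu\nu}a^d_\mu a^e_\nu\right].
\end{align}
Ghosts and matter fields do not contribute at one loop, since $\mathcal O$ does not contain them.

The map $a_\mu\mapsto(\chi_0,\chi_i)$ takes four components to four and is invertible in perturbation theory.
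As in a Nicolai map~\cite{Nicolai}, the first term of Eq.~\eqref{eq:S2} alone therefore gives $\langle\chi^b_j(x)\chi^c_k(y)\rangle=\delta^{bc}\delta_{jk}\delta(x-y)$ in any background.
This drops out of Eq.~\eqref{eq:O2}.
The leading contribution comes from one insertion of the second term of Eq.~\eqref{eq:S2}.

Let $P=(-D^2)^{-1}$ in the adjoint representation.
Up to explicit field strengths, $\langle\chi^b_j(x)a^d_\mu(y)\rangle=\eta^j_{\alpha\mu}(D_\alpha P)^{bd}(x,y)$.
The two Wick contractions are equal, and they give
\begin{align}
\langle\chi^b_j(x)\chi^c_k(x)\rangle=2g\int d^4y\,f^{edh}\mathcal G^e_l(y)\,(\eta^j\eta^l\eta^k)_{\alpha\beta}\,(D_\alpha P)^{bd}(D_\beta P)^{ch}\,.
\end{align}
By the last identity in Eq.~\eqref{eq:alg}, only the trace over $\alpha$ and $\beta$ survives in $\mathcal O_+$:
\begin{align}
\label{eq:loop}
\langle\mathcal O_+(x)\rangle=-12g\,\mathcal G^a_i(x)\int d^4y\,f^{abc}f^{edh}(D_\alpha P)^{bd}(D_\alpha P)^{ch}\,\mathcal G^e_i(y)+\cdots .
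\end{align}
The dots denote terms with at least three explicit field strengths.
They include the second term of Eq.~\eqref{eq:O2}, because $\eta^k_{\mu\nu}\delta_{\mu\nu}=0$.
With $\mathcal B^{ae}=f^{abc}f^{edh}P^{bd}P^{ch}$, the Leibniz rule and $-D^2P=1$ give
\begin{align}
\label{eq:Leibniz}
f^{abc}f^{edh}(D_\alpha P)^{bd}(D_\alpha P)^{ch}=f^{abc}f^{ebh}P^{ch}(x,x)\,\delta(x-y)+\tfrac12(D^2\mathcal B)^{ae}\,.
\end{align}

We now take a soft background, $\partial\sim gA\sim k\ll T$, and use the power counting of Ref.~\cite{BP}.
Apart from the tadpole, a bosonic loop reaches order $T^2$ only if it has at least as many powers of the loop momentum in the numerator as it has propagators.
Each vertex from $D^2$ adds one propagator and at most one such power.
Each explicit field strength adds one propagator and none.
Thus $\mathcal B$, the background dependence of $P(x,x)$, and the dots in Eq.~\eqref{eq:loop} have no $T^2$ term.
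Only the free tadpole remains,
\begin{align}
P^{ch}(x,x)=\delta^{ch}\int\frac{d^3p}{(2\pi)^3}\frac{1}{p\,(e^{p/T}-1)}=\frac{T^2}{12}\,\delta^{ch}\,.
\end{align}
For example, for a weak static background, Eq.~\eqref{eq:Leibniz} has the Fourier transform $N\delta^{ae}(T^2/12-Tk/16+\cdots)$.

We conclude that $\langle\mathcal O_+\rangle=-gNT^2\,\mathcal G^a_i\mathcal G^a_i=-\frac14gNT^2F_+^2$, and likewise for $\mathcal O_-$.
Since $F_+^2-F_-^2=F^a_{\mu\nu}\widetilde F^a_{\mu\nu}$,
\begin{align}
\label{eq:Euclid}
\langle\mathcal O\rangle=-\frac{gNT^2}{4}\,F^a_{\mu\nu}\widetilde F^a_{\mu\nu}\,.
\end{align}
The coefficient does not depend on the external frequencies, so it is unchanged by the continuation to real time.
The two sides differ by one inverse metric, which supplies the sign in Eq.~\eqref{eq:HTL}.

\section{The correction from the Debye scale}
\label{app:soft}

Modes with $k\ll T$ obey the Vlasov equations (see Ref.~\cite{Bodeker})
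\begin{align}
(\partial_t+\bm v\cdot\bm D)\mathcal W=\bm v\cdot\bm E\,,\qquad
\bm D\times\bm B-\dot{\bm E}=\bm j=m_D^2\int_v\bm v\,\mathcal W\,,
\end{align}
with the energy density $\frac12(E^2+B^2+m_D^2\int_v\mathcal W^2)$.
We use the temporal gauge, and $\int_v$ is the average over unit vectors $\bm v$.
Up to a common factor, the operator is $f^{abc}\epsilon_{ijk}(3E^a_iB^b_jB^c_k-E^a_iE^b_jE^c_k)$ and Eq.~\eqref{eq:Euclid} is $-gNT^2\bm E\cdot\bm B$.
The latter is topological and so is not altered by soft collisions.
It remains to treat the cubic term.

Following Ref.~\cite{Bodeker}, we split off the fluctuations $(\bm a,\bm e,\bm b,w)$ with $k\sim m_D$.
A bilinear in $\bm e$ and $\bm b$ is of order $Tm_D^3$.
A slow field strength $F$ changes it by the fraction $gF/m_D^2$, which gives an $O(g)$ correction to Eq.~\eqref{eq:Euclid}.
A slow $\mathcal W$ changes it by the fraction $g\mathcal W/m_D$, that is, by an amount of order $gTj$.
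This is larger, since $\bm j\simeq\sigma_c\bm E$ with the non-Abelian conductivity $\sigma_c\sim T/\ln(1/g)$.
By parity, the relevant term is $\bm B^a\cdot\bm Y^a$ with $\bm Y^a=6f^{abc}\bm e^b\times\bm b^c$.
In linear response,
\begin{align}
\langle\bm Y^a\rangle=-\frac{m_D^2}{2T}\int_v\mathcal W^d(\bm v)\int d^4x\,\langle\bm Y^a(x)\,\xi^d(0,\bm v)\rangle\,,
\end{align}
where $\xi^a=-gf^{abc}(\bm v\cdot\bm a^b)w^c$ is the random force on $\mathcal W$.

Let $\mathsf D$ be the retarded propagator of $\bm a$, and let $x=\omega/k$.
For $0<x<1$, its transverse and longitudinal parts are
\begin{align}
\mathsf D_T&=\frac{1}{(1-x^2)(k^2+\Pi_T)}\,,&
\Pi_T&=\frac{m_D^2}{2}\left(\frac{x^2}{1-x^2}+x\,{\rm artanh}\,x-\frac{i\pi x}{2}\right),\\
\mathsf D_L&=-\frac{1}{x^2(k^2+\Pi_L)}\,,&
\Pi_L&=m_D^2\left(1-x\,{\rm artanh}\,x+\frac{i\pi x}{2}\right).
\end{align}
The linearized equations give $\langle\bm a\,(\bm v\cdot\bm a)^*\rangle=(2T/\omega)({\rm Im}\,\mathsf D)\bm v$.
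They also give $\langle\bm a\,w^*\rangle=2\pi T\delta(\omega-\bm v\cdot\bm k)({\rm Re}\,\mathsf D)\bm v$, plus a real multiple of the first correlator that cancels between the two Wick contractions.
Hence
\begin{align}
\int d^4x\,\langle\bm Y^a\xi^d\rangle=12gNT^2\,\delta^{ad}\,\bm v\int\frac{d^3k}{(2\pi)^3}\,\frac1{kx}\,{\rm Im}\,\frac{k^2}{(k^2+\Pi_T)(k^2+\Pi_L^*)}\,,
\end{align}
with $x=\bm v\cdot\hat{\bm k}$.
Performing the integral over $k^2$, we find
\begin{align}
\langle\bm Y\rangle=-\frac{3\mathcal J}{2\pi^2}\,gNT\bm j\,,\qquad
\mathcal J=-\int_0^1\frac{dx}{x}\int_0^1dy\,\arg\left[y\,\Pi_T+(1-y)\,\Pi_L^*\right].
\end{align}
Both $\Pi_T$ and $\Pi_L^*$ lie in the lower half plane, so $\mathcal J>0$.
The $x$ integrand grows only logarithmically as $x\to0$, so $\mathcal J$ is a finite number with no factor of $\ln(1/g)$.
At $x=0.1,0.3,\dots,0.9$ the integrand is approximately $3.4$, $2.3$, $1.7$, $1.3$ and $0.9$, which gives $\mathcal J\approx2$.

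In a plasma with a Chern--Simons drift, the mean value of the operator is thus enhanced by the factor
\begin{align}
1+\frac{3\mathcal J}{2\pi^2}\frac{\sigma_c}{T}\,.
\end{align}
By Onsager reciprocity, the same factor multiplies the drift caused by a time-dependent Wilson coefficient, and hence $\mu_{\rm CS}$.
The conductivity of Ref.~\cite{AY} is $\sigma_c\simeq0.9\,T$ for our couplings, and the factor is about $1.3$.

\section{Derivation and solution of the Boltzmann equations}
\label{app:Boltz}

In this appendix, chemical potentials are in units of $T$.
The asymmetry of a species $X$ is $g_X\mu_XT^3/6$, with $g_X=6,3,3,2,4$ for $q,u,d,\ell,\Phi$.
Each generation carries one third of the baryon number, and the top Yukawa interaction imposes $\mu_t=\mu_{q_3}+\mu_\Phi$.
Therefore
\begin{align}
2\mu_{q_{1,2}}+2\mu_R=3\mu_{q_3}+\mu_\Phi+\mu_R=\frac b3\,,\qquad \mu_{\ell_i}=\frac b6-\frac{\Delta_i}{2}\,.
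\end{align}
Hypercharge neutrality, $\sum_i(\mu_{q_i}+2\mu_{u_i}-\mu_{d_i}-\mu_{\ell_i})+2\mu_\Phi=0$, then gives $\mu_\Phi=(r-b)/18-\Delta/6$.
The combinations that drive the three slow reactions are
\begin{align}
A_w&=\sum_i(3\mu_{q_i}+\mu_{\ell_i})=\frac19\left(17b-\frac{23}{4}r-3\Delta\right),\\
A_s&=\sum_i(2\mu_{q_i}-\mu_{u_i}-\mu_{d_i})=\frac{23}{27}(b-r)+\frac29\Delta\,,\\
A_i&=\mu_{\ell_i}+\mu_\Phi=\frac{2b+r}{18}-\frac{\Delta_i}{2}-\frac\Delta6\,.
\end{align}
A weak sphaleron changes $B$ by three, and a strong sphaleron changes the number of each right-handed quark by one.
Equation~\eqref{eq:drift} and its strong analogue give $\dot b=-9\gamma_w(\dot\theta+TA_w)$ and $\dot r=12\gamma_sTA_s$.
With $dt=-M_*dT/T^3$, these are Eq.~\eqref{eq:br}.

The vertex of Eq.~\eqref{eq:L5} is $(m_i/v_0^2)(\epsilon_{ac}\epsilon_{bd}+\epsilon_{ad}\epsilon_{bc})$, whose square summed over isospin is $12m_i^2/v_0^4$.
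Let $\hat s$ be the squared center-of-mass energy.
The angle-averaged squared amplitude is $6\hat sm_i^2/v_0^4$ for $\ell\Phi\to\bar\ell\bar\Phi$.
Including symmetry factors, it is $3\hat sm_i^2/v_0^4$ for each of $\ell\ell\to\bar\Phi\bar\Phi$ and $\Phi\Phi\to\bar\ell\bar\ell$.
The final-state phase space is $1/(8\pi)$, and the Boltzmann-weighted integral of $\hat s$ over the initial states is $T^6/(2\pi^4)$.
The total rate per volume is therefore $\gamma_i=3m_i^2T^6/(4\pi^5v_0^4)$, in agreement with the $\Delta L=2$ washout term of Ref.~\cite{BDP}.
Each reaction lowers $L_i$ by two and exceeds its inverse by the fraction $2A_i$.
Thus $\dot\Delta_i=24\gamma_iA_i/T^3$, which is Eq.~\eqref{eq:Delta}.

To solve Eq.~\eqref{eq:Delta}, we introduce the symmetric matrix $\mathsf S_{ij}=\sqrt{k_ik_j}\,(\frac12\delta_{ij}+\frac16)$.
Then
\begin{align}
\label{eq:kernel}
\Delta(T)=\int_T^{T_R}dT'\,\mathcal K(T'-T)\,\frac{2b(T')+r(T')}{18}\,,\qquad
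\mathcal K(u)=\sum_{ij}\sqrt{k_ik_j}\,\big(e^{-u\mathsf S}\big)_{ij}>0\,.
\end{align}
If $n\geq1$ of the masses are nonzero, then $\int_0^\infty\mathcal K\,du=6n/(3+n)$.

We first omit $\Delta$ from Eq.~\eqref{eq:br}.
A unit of $b$ injected at $T'$ contributes $\varphi(1/T-1/T')$ to $(2b+r)/3$ at $T$, where $\varphi(u)=\sum_\pm c_\pm e^{-T_\pm u}$.
The conditions $\varphi(0)=2/3$ and $\varphi'(0)=(T_s-34T_w)/3$ give Eq.~\eqref{eq:cpm}.
Summing over the injections and letting $T\to0$, we obtain
\begin{align}
\label{eq:kappa0}
\kappa^{(0)}=\frac16\int_0^{T_R}dT\,\mathcal K(T)\int_T^{T_R}\frac{2T'dT'}{T_R^2}\,\varphi\!\left(\frac1T-\frac1{T'}\right).
\end{align}
For equal masses, $\mathcal K(T)=nk\,e^{-T/T_\nu}$.
As $T_R\to\infty$, the inner integral tends to $\varphi(1/T)$, and $\int_0^\infty dy\,e^{-y-z/y}=\mathcal F(z)$ gives Eq.~\eqref{eq:kappa}.

Next we restore the omitted term.
The off-diagonal entries of $-\mathsf A$ are positive, so $e^{-u\mathsf A}$ has no negative entries for $u\geq0$.
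Together with $\mathcal K>0$, this shows that $\Delta=\Delta^{(0)}+\mathcal M\Delta$, where $\Delta^{(0)}\geq0$ and the linear operator $\mathcal M$ preserves positivity.
If $|\Delta|\leq1$ at all temperatures, the induced $(b,r)$ is bounded by $\mathsf A^{-1}(3T_w,\frac6{23}T_s)^{\rm T}=(\frac25,\frac{76}{115})^{\rm T}$.
By Eq.~\eqref{eq:kernel}, the norm of $\mathcal M$ is at most $q=\frac{56}{115}\frac{n}{3+n}<\frac14$.
The series $\sum_p\mathcal M^p\Delta^{(0)}$ thus converges, and
\begin{align}
0\leq\Delta-\Delta^{(0)}\leq\frac{q}{1-q}\,\max_T\Delta^{(0)}\,.
\end{align}
The prefactor is $0.14$ for $n=1$ and $0.24$ for $n=2$.
In particular, $\kappa\geq\kappa^{(0)}>0$.

Finally, we bound the effect of a finite $T_R$.
Let $\lambda=(T_s-34T_w)/2$, which is positive for our inputs.
The homogeneous part of Eq.~\eqref{eq:br} and $r\geq0$ imply $\varphi'\leq\lambda\varphi$.
Hence $\varphi(1/T-1/T')\geq(1-\lambda/T')\,\varphi(1/T)$, and the inner integral in Eq.~\eqref{eq:kappa0} is at least $(1-2\lambda/T_R-T^2/T_R^2)\,\varphi(1/T)$.
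This expression is negative for $T>T_R$, so the outer integral can be extended to infinity.
Using $\varphi\leq1$, we find for equal masses
\begin{align}
\label{eq:finite}
\kappa\geq\left(1-\frac{T_s-34T_w}{T_R}\right)\kappa_\infty-\frac{2n}{3+n}\frac{T_\nu^2}{T_R^2}\,.
\end{align}
For $T_R=10^{14}\,{\rm GeV}$, the right-hand side is $0.12$ for $n=1$ and $0.18$ for $n=2$.

\end{document}
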